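\documentclass{iopart}

\newcommand{\lisa}{{\em LISA}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\def\ii{{\rm i}}
\def\nn{\nonumber}

\begin{document}

\title[A graviton-mass bound independent of spins and orbital phasing]
{Bounding the graviton mass with LISA independently of black hole spins
and orbital phasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounds on the graviton Compton wavelength $\lambda_g$ from the phasing
of massive black hole inspirals weaken when spin couplings are added
to the template, and they presuppose a theory of the orbital
evolution. We show that this degradation has a floor. Certain
combinations of the phases of the signal harmonics (closure phases)
respond to dispersion but not to the orbital phase. Within the Fisher
matrix formalism for adiabatic, quasi-circular inspirals, they give a
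closed-form bound that survives any number of unknown terms in the
phasing, and we prove that no better bound with this property can be
drawn from the same harmonics. With three harmonics the bound also
survives complete ignorance of the source position and of the motion
of the orbital plane. We evaluate it for {\em LISA} at 3 Gpc, using
leading-order amplitudes and the noise curve of Berti, Buonanno and
Will. For a $(10^7+10^7)~M_\odot$ binary with known angles we find
$\lambda_g>3.0\times10^{17}$~km, more than ten times their bound with
spin-orbit coupling. At the same total mass and mass ratio 5 we find
$4.1\times10^{17}$~km, about five times the best single-inspiral
forecast known to us. This becomes $1.1\times10^{17}$~km if the angles
are unknown, or $1.7\times10^{17}$~km if instead the post-Newtonian
phase offsets between harmonics are left free through 3PN order.
\end{abstract}

\maketitle

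\section{Summary of results}

Massive black hole (MBH) binaries will be the loudest sources seen by
the Laser Interferometer Space Antenna (\lisa)~\cite{LISA}. Their waves
have low frequency and cross cosmological distances, so they are well
suited to a search for dispersion. A graviton of finite Compton
wavelength $\lambda_g$ delays low frequencies relative to high ones,
adding to the Fourier phase a term $-B/f$ with
$B\propto\lambda_g^{-2}$~\cite{will98}. The usual test looks for this
term in the chirp of the dominant harmonic, where it competes with
everything that affects the orbit.

Berti, Buonanno and Will~\cite{BBW1,BBW2} (henceforth BBW) quantified
this competition for aligned spins. One spin-orbit parameter weakened
the bound by a factor of 4 to 5. At 3 Gpc they were left with
$\lambda_g>1.3\times10^{16}$~km on average for a
$(10^6+10^6)~M_\odot$ binary, and with $2.2\times10^{16}$~km (one
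Michelson output, pattern-averaged) for a $(10^7+10^7)~M_\odot$ binary.
The spin-spin parameter had to be omitted from this analysis.

Later studies recovered the loss by modeling the source in more
detail, with spin precession~\cite{SW,YT} and higher
harmonics~\cite{AW,HKJ}. The best single-inspiral forecasts we know of
are about $7\times10^{16}$~km (see Table~I of~\cite{KA}). Keppel and
Ajith~\cite{KA} reached $5.9\times10^{17}$~km by including the merger
and ringdown of an optimally oriented binary whose spins are known to
vanish. Each of these forecasts depends on a particular finite list of
source parameters. None says what remains when the list is enlarged,
and effects left off the list, such as gas torques, can bias tests of
general relativity (GR) with \lisa~\cite{garg}.

In this paper we determine what remains when the list is enlarged
without limit. Let $\Phi_n$ be the observed phase of the $n$th harmonic
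and $F$ the orbital frequency. The orbit contributes to $\Phi_n$ in
proportion to $n$, whereas dispersion contributes in proportion to
$1/n$. The combinations
\beq
3\Phi_2-2\Phi_3 \qquad {\rm and} \qquad \Phi_2-2\Phi_3+\Phi_4
\label{closures}
\eeq
therefore contain no orbital phase, but they retain the dispersive
terms $5B/(6F)$ and $B/(12F)$. The second is free of the polarization
phase as well. We prove that such combinations set an upper limit on
the error $\Delta B$, Eq.~(\ref{floor}), that is common to all models
of the orbital phasing, and that this limit is sharp. Spin terms of
any post-Newtonian (PN) order, environmental torques and dipole
radiation can all be added to the phasing without affecting it.

The limit is also numerically strong. For the $(10^7+10^7)~M_\odot$
binary of BBW, with their noise curve and known angles, it gives
$\lambda_g>3.0\times10^{17}$~km. At mass ratio 5 it gives
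$4.1\times10^{17}$~km. This is within a factor of 2.2 of what the same
data would yield if every source parameter were known exactly. We
also work out the cost of knowing less about the angles and about the
phase offsets produced by wave tails.

Comparing harmonics to detect dispersion was proposed by
Jones~\cite{jones} for eccentric binaries. He estimated
$3\times10^{16}$~km, representing parameter correlations by a guessed
factor. The scaling of source effects with harmonic number is well
known~\cite{HKJ,MY}. Ezquiaga {\em et al}~\cite{ezquiaga} showed that
the dispersive phase is the same function of $f$ for every mode, and
analyses that apply it to multimode templates~\cite{LVK} use the
information discussed here implicitly. Closure phases come from radio
interferometry~\cite{jennison}, and least favorable deformations of a
model from semiparametric statistics~\cite{bickel}. To our knowledge,
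the sharp model-independent limit, the three-harmonic test and their
evaluation for \lisa\ are new.

Sec.~\ref{model} sets out the class of waveforms and our
approximations. In Sec.~\ref{closure} we derive the limit and prove
that it is sharp. In Sec.~\ref{numbers} we evaluate it for \lisa\ and
discuss its range of validity. All our numbers come from elementary
integrals; no simulations are involved. We set $G=c=1$.

\section{Gravitational wave harmonics and parameter estimation}
\label{model}

We describe \lisa\ as two Michelson detectors $\alpha={\rm I,II}$ in
the long-wavelength limit, with independent noises of spectral density
$S_h(f)$ and pattern functions $F_\alpha^{+,\times}$~\cite{cutler}.
Without dispersion, the signal of a quasi-circular binary with
inclination $\iota$ is taken to be
\bea
h_\alpha(t)&=&\frac{\sqrt3}{2}\,{\rm Re}\sum_n a_n(t)\,Q_\alpha(t)\,
e^{-\ii[n\varphi(t)+\chi_\alpha(t)+\epsilon_n(t)]}\,,
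\label{signal}\\
Q_\alpha e^{-\ii\chi_\alpha}&=&\frac{1+\cos^2\iota}{2}\,F_\alpha^+
+\ii\cos\iota\,F_\alpha^\times\,.
\label{response}
\eea
The amplitudes $a_n$ and $Q_\alpha$ are real, $\varphi$ is the orbital
phase and $F=\dot\varphi/2\pi$.

It is essential that the response (\ref{response}) does not depend on
$n$. For aligned spins this is exact for the multipoles $\ell=|m|=n$,
which dominate each harmonic $n\geq2$. Their angular dependence is
$\sin^{n-2}\iota\,(1\pm\cos\iota)^2$, so a multipole of phase $\Phi$
gives
\beq
h_+-\ii h_\times\propto\sin^{n-2}\iota
\left[(1+\cos\iota)^2e^{-\ii\Phi}+(1-\cos\iota)^2e^{\ii\Phi}\right].
\eeq
The bracket equals $2(1+\cos^2\iota)\cos\Phi-4\ii\cos\iota\sin\Phi$,
and the prefactor goes into $a_n$. The form (\ref{signal}) is
preserved by \lisa's motion, because the Doppler delay only
reparametrizes time. It is also preserved by precession of the orbital
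plane, which makes the angles time dependent and adds a term to
$\varphi$~\cite{ACST}.

Let $M=m_1+m_2$ be the observed total mass, $\eta=m_1m_2/M^2$ and
$v=(2\pi MF)^{1/3}$. To leading order in GR~\cite{BIWW} we have
$|a_n|=4\eta Mv^2k_n/D_L$, where $D_L$ is the luminosity distance and
\beq
\fl
k_2=1\,,\qquad
k_3=\frac98\sqrt{1-4\eta}\;v\sin\iota\,,\qquad
k_4=\frac43(1-3\eta)\,v^2\sin^2\iota\,.
\label{kn}
\eeq
The offsets $\epsilon_n$ vanish at this order. They arise from tails
and radiation reaction. Once terms proportional to $n$ are absorbed
into $\varphi$, they are linear combinations of $v^3$, $v^5$ and $v^6$
through relative 3PN order, for any aligned spins~\cite{DIN,pan}.

A graviton mass multiplies each Fourier component of the signal by
$e^{-\ii B/f}$~\cite{will98,ezquiaga}, where
\beq
\fl
B=\frac{\pi D}{(1+z)\lambda_g^2}\,,\qquad
D=\frac{1+z}{H_0}\int_0^z
\frac{dz'}{(1+z')^2[\Omega_M(1+z')^3+\Omega_\Lambda]^{1/2}}\,.
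\label{Bdef}
\eeq
Harmonic $n$ has instantaneous frequency $nF$, so to first order in
$B$ its phase is
\beq
\Phi_{n\alpha}=n\varphi+\chi_\alpha+\epsilon_n+\frac{B}{nF}\,.
\label{phase}
\eeq

By a {\em model} we mean a family of such signals depending on $B$ and
on any finite number of other parameters. These may change the
functions $\varphi$, $a_n$ and $Q_\alpha$ in any slowly varying way;
we do not assume that they obey the equations of GR. We say that the
angles are {\em known} if the $\chi_\alpha$ are fixed, and {\em
unknown} if they too may change freely.

Like BBW, we work at large signal-to-noise ratio (SNR) with the Fisher
matrix $\Gamma$, evaluated at $B=0$. We write
$\|\delta h\|^2=\Gamma_{ab}\,\delta\theta^a\delta\theta^b$ for the
squared noise-weighted norm of a first-order change in the signal.
Minimizing this quadratic form over the other parameters gives the rms
error $\Delta B=[(\Gamma^{-1})^{BB}]^{1/2}$ as
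\beq
(\Delta B)^{-2}=\min_{\delta B=1}\|\delta h\|^2\,.
\label{variational}
\eeq
This expression also applies when $\Gamma$ is singular. Setting
$B=\Delta B$ in Eq.~(\ref{Bdef}) gives the $1\sigma$ bound on
$\lambda_g$.

We evaluate the norm in the adiabatic approximation: the frequency,
amplitudes and angles, and the parameter derivatives of amplitudes and
phases, change little in one orbit. Over a stretch of many orbits
$\delta h$ is then a sum of sinusoids of distinct frequencies. These
are orthogonal, and one of amplitude $A$, frequency $f$ and duration
$T$ contributes $A^2T/S_h(f)$. Summing over stretches,
\beq
\fl
\|\delta h\|^2=\sum_{n,\alpha}\int dF\,w_n\,\frac{Q_\alpha^2}{Q^2}
\left[(\delta\ln|a_nQ_\alpha|)^2+(\delta\Phi_{n\alpha})^2\right],
\qquad
w_n=\frac{3Q^2a_n^2}{4\dot F\,S_h(nF)}\,,
\label{norm}
\eeq
where $Q^2=Q_{\rm I}^2+Q_{\rm II}^2$. Thus $w_n\,dF$ is the squared SNR
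collected in harmonic $n$ while the orbital frequency advances by
$dF$. In the same approximation $\delta\epsilon_n$ may be taken at
fixed $F$, because its change through $\delta F=\delta\dot\varphi/2\pi$
is small compared with $\delta\varphi$.

\section{Closure phases and bounds on massive graviton theories}
\label{closure}

Fix a range of $F$ and a set of harmonics whose weights $w_n$ are
positive there. Choose numbers $c_n$ with $\sum_n nc_n=0$. If the
angles are unknown, require $\sum_nc_n=0$ as well. Define
\beq
b=\sum_n\frac{c_n}{n}\,,\qquad V(F)=\sum_n\frac{c_n^2}{w_n(F)}\,.
\eeq
For known angles we use a {\em pair} of harmonics $(2,n)$, and for
unknown angles the {\em triple} $(2,3,4)$:
\bea
\fl
(c_2,c_n)=(n,-2)\,,\qquad b=\frac n2-\frac2n\,,\qquad
V=\frac{n^2}{w_2}+\frac4{w_n}\,;
\label{pair}\\
\fl
(c_2,c_3,c_4)=(1,-2,1)\,,\qquad b=\frac1{12}\,,\qquad
V=\frac1{w_2}+\frac4{w_3}+\frac1{w_4}\,.
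\label{triple}
\eea

Our main result is the following. {\em Let $g(F)$ be any function such
that $\int g\sum_nc_n\delta\epsilon_n\,dF=0$ for every change of the
offsets that the model allows. Then}
\beq
(\Delta B)^2\leq\frac{\int g^2V\,dF}{b^2\left(\int g\,dF/F\right)^2}\,.
\label{general}
\eeq
{\em In particular, every model with known offsets satisfies}
\beq
(\Delta B)^{-2}\geq b^2\int\frac{dF}{F^2V(F)}\,.
\label{floor}
\eeq
{\em For data consisting of the pair, or of the triple, in the given
range, there is a model for which (\ref{floor}) is an equality.}

To prove this, take any change of parameters with $\delta B=1$, and
average the phase changes over the two detectors:
$\bar\Phi_n=\sum_\alpha(Q_\alpha^2/Q^2)\,\delta\Phi_{n\alpha}$. In
Eq.~(\ref{norm}) we discard the amplitude terms, the other harmonics
and the rest of the frequency range, all of which contribute
non-negatively. A mean square is at least the square of the mean, so
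\beq
\|\delta h\|^2\geq\int\sum_nw_n\bar\Phi_n^2\,dF\,.
\label{step1}
\eeq
Let $\bar\chi$ be the same average of $\delta\chi_\alpha$. It does not
depend on $n$, and Eq.~(\ref{phase}) gives
$\bar\Phi_n=n\,\delta\varphi+\bar\chi+\delta\epsilon_n+1/(nF)$. When we
sum with coefficients $c_n$, the first term cancels. The second is
zero for known angles and cancels for unknown angles. Hence
\beq
\sum_nc_n\bar\Phi_n=\frac bF+\sum_nc_n\delta\epsilon_n\,.
\label{step2}
\eeq
Multiplying by $g$ and integrating removes the offsets. The
Cauchy--Schwarz inequality, applied jointly to the sum and the
integral, then gives
\beq
\fl
b^2\left(\int\frac gF\,dF\right)^2
=\left(\int\sum_n\frac{gc_n}{\sqrt{w_n}}\,\sqrt{w_n}\,\bar\Phi_n\,dF\right)^2
\leq\|\delta h\|^2\int g^2V\,dF\,.
\eeq
With Eq.~(\ref{variational}) this proves (\ref{general}). For known
offsets any $g$ is allowed, and $g=1/(FV)$ gives (\ref{floor}).

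To see that (\ref{floor}) is sharp, put $\zeta_n=bc_n/(FVw_n)$. Then
\beq
\sum_nc_n\zeta_n=\frac bF\,,\qquad
\sum_nw_n\zeta_n^2=\frac{b^2}{F^2V}\,.
\label{least}
\eeq
By the first identity, the vector with components $\zeta_n-1/(nF)$ is
orthogonal to $(c_n)$. For the pair, the vectors orthogonal to $(c_n)$
are the multiples of the vector of harmonic numbers. For the triple
they are spanned by $(2,3,4)$ and $(1,1,1)$. Therefore
$\zeta_n=nX(F)+Y(F)+1/(nF)$, where $Y=0$ for the pair and both
functions vary as slowly as the weights. Now consider the model with
one additional parameter $\theta$ that sends $\varphi\to\varphi+\theta X$
and $\chi_\alpha\to\chi_\alpha+\theta Y$. The change
$\delta B=\delta\theta=1$ has $\delta\Phi_{n\alpha}=\zeta_n$. By the
second identity in (\ref{least}), its squared norm equals the right
side of (\ref{floor}), which completes the proof.

We can compare this worst case with the best one. If $B$ were the only
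unknown, we would have $(\Delta B)^{-2}=\int\sum_nw_n(nF)^{-2}dF$. For
the pair $(2,3)$, the integrand of (\ref{floor}) is a fraction
\beq
\frac{25\,\mu}{(4+9\mu)(9+4\mu)}\,,\qquad\mu=\frac{w_3}{w_2}\,,
\label{fraction}
\eeq
of this ideal integrand. The fraction depends only on the relative
loudness of the two harmonics, and not on the near-degeneracies among
PN terms that limit the usual test.

There is no such floor for an effect that enters $\Phi_{n\alpha}$ in
proportion to $n$, since a change of $\varphi$ can imitate it exactly.
Dipole radiation reaction is of this type, so phasing bounds on the
Brans--Dicke parameter remain model dependent. The same observation
explains why the information in (\ref{floor}) is absent from the
higher-harmonic forecasts of~\cite{AW,HKJ}. Eq.~(3) of~\cite{AW}
multiplies the dispersive phase of harmonic $n$ by $n^2/4$, which turns
$B/(nF)$ into $nB/(4F)$. In~\cite{HKJ} deviations from GR are
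introduced directly in the orbital phase. With either prescription $B$
drops out of the combinations (\ref{closures}).

An intermediate case is of practical interest. Suppose that the sky
position is known, for instance from a counterpart, while the
orientation of the orbit is an arbitrary function of time. Here we can
also let the two polarization amplitudes of each harmonic vary
independently, which accommodates the leading multipoles with
$\ell>|m|$. Along the principal polarization axes write
$h_+=\sum_nA_n^+\cos\Phi_n$ and $h_\times=\sum_nA_n^\times\sin\Phi_n$,
with $\Phi_n=n\varphi+\epsilon_n+B/(nF)$. The fiducial signal has
$A_n^\times=\kappa A_n^+$, where $\kappa=2\cos\iota/(1+\cos^2\iota)$,
and we assume $0<|\kappa|<1$. If the axes also turn by
$\delta\vartheta/2$, harmonic $n$ changes by
\bea
\delta h_+&=&\delta A_n^+\cos\Phi_n
-A_n^+(\delta\Phi_n+\kappa\,\delta\vartheta)\sin\Phi_n\,,\nn\\
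\delta h_\times&=&\delta A_n^\times\sin\Phi_n
+A_n^+(\kappa\,\delta\Phi_n+\delta\vartheta)\cos\Phi_n\,.
\eea
The sine and cosine parts are orthogonal, and each is measured with
the metric $G_{PP'}=\sum_\alpha F_\alpha^PF_\alpha^{P'}$, where
$P,P'\in\{+,\times\}$. Minimizing over $\delta A_n^+$ and
$\delta A_n^\times$ leaves the integrand
\bea
\fl
\xi\,w_n\,\frac{G_{++}(\delta\Phi_n+\kappa\,\delta\vartheta)^2
+G_{\times\times}(\kappa\,\delta\Phi_n+\delta\vartheta)^2}
{G_{++}+\kappa^2G_{\times\times}}
=\xi\,w_n\left[(\delta\Phi_n+y)^2+\frac{y^2}{Z}\right],
\eea
where
\beq
\fl
\xi=1-\frac{G_{+\times}^2}{G_{++}G_{\times\times}}\,,\quad
y=\frac{\kappa(G_{++}+G_{\times\times})}
{G_{++}+\kappa^2G_{\times\times}}\,\delta\vartheta\,,\quad
Z=\frac{\kappa^2(G_{++}+G_{\times\times})^2}
{(1-\kappa^2)^2G_{++}G_{\times\times}}\,.
\eeq
For the pair $(2,3)$, the left side of Eq.~(\ref{step2}) can be written
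as $3(\delta\Phi_2+y)-2(\delta\Phi_3+y)-y$. Applying the
Cauchy--Schwarz inequality to these three terms shows that
(\ref{general}) and (\ref{floor}) hold with
\beq
V\;\to\;\frac1\xi\left(\frac9{w_2}+\frac4{w_3}+\frac Z{w_2+w_3}\right).
\label{skyonly}
\eeq

\section{Bounding the graviton mass with LISA}
\label{numbers}

To obtain numbers we need the weights of a fiducial signal. We take
the leading-order amplitudes (\ref{kn}) and the leading-order chirp
$\dot F=48\eta v^{11}/(5\pi M^2)$, which give
\beq
w_n=\frac{5\pi}{4}\,\frac{\eta M^4Q^2k_n^2}{D_L^2\,v^7S_h(nF)}\,.
\label{weights}
\eeq
For $n=2$ and the full angular average $Q^2=8/25$, this reproduces the
squared SNR implied by Eq.~(2.1) of~\cite{BBW1} for two detectors. We
fix the inclination at its median value, $\iota=60^\circ$, and average
over sky position and polarization angle. Using
$\langle(F_\alpha^{+,\times})^2\rangle=1/5$, we get $Q^2=41/160$. The
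right side of (\ref{floor}) is linear in $Q^2$, so this substitution
gives its exact average.

We place the source at $D_L=3$~Gpc and adopt the cosmology of BBW:
$H_0=72$~km~s$^{-1}$~Mpc$^{-1}$, $\Omega_M=0.3$, $\Omega_\Lambda=0.7$.
Then $z=0.537$ and $D/(1+z)=1.30$~Gpc, and the bound is
\beq
\lambda_g>1.94\times10^{14}~{\rm km}\;(\Delta B/{\rm Hz})^{-1/2}\,.
\label{convert}
\eeq
We stop at the Schwarzschild innermost stable circular orbit (ISCO),
$F_1=6^{-3/2}/(2\pi M)$. We write $u=F/F_1$, and $\hat k_n$ for the
value of $k_n$ at the ISCO.

Since $V$ is linear in the noise, it suffices to have an upper limit
of the form $S_h\leq\sum_ps_p(f/{\rm Hz})^{-p}$~Hz$^{-1}$. For the BBW
curve, Eqs.~(2.28)--(2.31) of~\cite{BBW1} give
\bea
s_4=9.18\times10^{-52}\,,\qquad s_{7/3}=2.142\times10^{-45}\,,\nn\\
s_0=1.59\times10^{-41}\,,\qquad s_{-2}=9.18\times10^{-38}\,.
\eea
This is also the curve used in~\cite{AW,KA}. For the present design,
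with $2.5\times10^6$~km arms, we use the curve of Robson, Cornish and
Liu (RCL)~\cite{RCL} with four-year confusion noise. In our
normalization it is $3/10$ of their sky-averaged sensitivity at low
frequency. Below $0.5$~mHz it is bounded by
\bea
s_6=5.92\times10^{-58}\,,\qquad s_4=4.28\times10^{-51}\,,\nn\\
s_{7/3}=5.4\times10^{-45}\,,\qquad s_0=3.6\times10^{-41}\,.
\eea

We first take the offsets as known, as they are at leading order.
Choosing $g=F$ on a band $u_a\leq u\leq u_b$ makes every integral in
(\ref{general}) elementary:
\bea
\fl
(\Delta B)^2\leq\sigma^2\equiv\frac{F_1}{b^2(u_b-u_a)^2\,W}
\sum_n\frac{c_n^2}{\hat k_n^2}\,N_n\,,\qquad
W=\frac{5\pi}{4}\,6^{7/2}\,\frac{\eta M^4Q^2}{D_L^2}\,,
\label{closed}\\
\fl
N_n=\sum_ps_p\left(\frac{nF_1}{\rm Hz}\right)^{-p}
\frac{u_b^x-u_a^x}{x}~{\rm Hz}^{-1}\,,\qquad x=\frac{20-2n}{3}-p\,.
\eea
When $x=0$ the last fraction in $N_n$ is replaced by $\ln(u_b/u_a)$.

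As a reference case take $M=2\times10^7~M_\odot$, $m_1/m_2=5$, the band
$1/8\leq u\leq1$ and the BBW noise. Then $F_1=1.099\times10^{-4}$~Hz,
$W=7.30\times10^{-26}$~s$^2$, $\hat k_3^2=9/128$ and
$\hat k_4^2=49/5184$. For the pair $(2,3)$ the sum in (\ref{closed})
is $1.655\times10^{-35}$~Hz$^{-1}$, so $\sigma=2.17\times10^{-7}$~Hz.
For the triple the sum is $2.674\times10^{-35}$~Hz$^{-1}$, so
$\sigma=2.75\times10^{-6}$~Hz. The SNR is about 2000 in the second
harmonic and several hundred in the third and fourth. The resulting
bounds, and those for other binaries, are in Table~\ref{bounds}.

\begin{table}
\caption{\label{bounds}Lower bounds on $\lambda_g$ from
Eqs.~(\ref{convert}) and (\ref{closed}), in units of $10^{16}$~km and
rounded down, for known offsets and $u_b=1$. The $N_n$ are in units of
$10^{-37}$~Hz$^{-1}$, and $f_{\rm min}=2u_aF_1$ is the lowest wave
frequency used. The pair (known angles) is $(2,4)$ for equal masses and
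$(2,3)$ otherwise. The triple (unknown angles) requires unequal
masses.}
\footnotesize
\begin{tabular}{@{}lccccccccc}
\br
Noise&$M/M_\odot$&$m_1/m_2$&$u_a$&$f_{\rm min}$ (Hz)&$N_2$&$N_3$&$N_4$
&Pair&Triple\\
\mr
BBW&$2\times10^6$&1&1/8&$2.7\times10^{-4}$&0.01165&0.00575&0.00402&7.4&--\\
BBW&$2\times10^6$&5&1/8&$2.7\times10^{-4}$&0.01165&0.00575&0.00402&10&2.8\\
BBW&$2\times10^7$&1&1/8&$2.7\times10^{-5}$&5.205&2.085&1.357&30&--\\
BBW&$2\times10^7$&5&1/8&$2.7\times10^{-5}$&5.205&2.085&1.357&41&11\\
BBW&$2\times10^7$&2&1/2&$1.1\times10^{-4}$&3.919&1.410&0.769&29&8.2\\
BBW&$2\times10^7$&5&1/2&$1.1\times10^{-4}$&3.919&1.410&0.769&34&9.9\\
BBW&$10^8$&5&1/4&$1.1\times10^{-5}$&1655&489&246&72&21\\
RCL&$2\times10^7$&5&1/2&$1.1\times10^{-4}$&59.9&9.72&3.53&19&6.3\\
\br
\end{tabular}
\end{table}

In the reference case $\mu=w_3/w_2$ runs from $0.084$ to $0.22$ across
the band, so the fraction (\ref{fraction}) exceeds $0.047$. Perfect
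knowledge of the source could therefore improve the bound on
$\lambda_g$ implied by (\ref{floor}) by at most a factor
$0.047^{-1/4}<2.2$, for these harmonics and this band.

Next suppose that only the sky position is known. If the source is at
an angle $\Theta$ from the normal to the detector plane, the
eigenvalues of $G$ are $(1+\cos^2\Theta)^2/4$ and $\cos^2\Theta$. For
$|\cos\Theta|\geq1/2$, which is half of the sky, their ratio is at most
$25/16$. With $\kappa=4/5$ this gives $\xi\geq1600/1681$ and $Z<20.8$.
By Eq.~(\ref{skyonly}), we may replace $c_2^2=9$ with $29.8$ in
(\ref{closed}) and multiply the result by $1681/1600$. For a source
that stays in this region, and at the same $Q^2$, the reference bound
falls only from $4.1\times10^{17}$~km to $3.6\times10^{17}$~km.

The offsets need more care. Near the ISCO they are of order $0.1$~rad,
while the statistical error of the closure phase is of order
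$10^{-3}$~rad. Table~\ref{bounds} therefore requires them to be
predicted at roughly the percent level. We can avoid predicting them
by giving each $\epsilon_n$ {\em free} coefficients of $v^3$, $v^5$ and
$v^6$, and eliminating these by Richardson extrapolation. Divide the
band into four octaves $2^{-j-1}\leq u\leq2^{-j}$, $j=0,\dots,3$, of
widths $\Delta F_j$, and put $g=r_jF/\Delta F_j$ on octave $j$. Then
$\int g\,dF/F=\sum_jr_j$, while $\int g\,v^k\,dF$ is proportional to
$\sum_jr_j\tau_k^j$ with $\tau_k=2^{-1-k/3}$. The condition for
(\ref{general}) is met, with $\sum_jr_j=1$, if
\beq
\sum_jr_j\tau^j=\prod_{k=3,5,6}\frac{\tau-\tau_k}{1-\tau_k}\,,
\eeq
that is, $(r_0,\dots,r_3)=(-0.0089,\,0.1633,\,-0.9631,\,1.8087)$.
Eq.~(\ref{general}) becomes
\beq
(\Delta B)^2\leq\sum_jr_j^2\sigma_j^2\,,
\eeq
where $\sigma_j$ is given by (\ref{closed}) on octave $j$.

For the reference binary the four octaves last 338 days and lie above
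$10^{-5}$~Hz, so they respect the observation time and the default
cutoff of BBW. The pair has
$\sigma_j=(3.16,\,3.50,\,4.52,\,6.49)\times10^{-7}$~Hz, whence
$\Delta B\leq1.26\times10^{-6}$~Hz and $\lambda_g>1.7\times10^{17}$~km.
The triple has $\sigma_j=(3.79,\,4.76,\,7.12,\,12.2)\times10^{-6}$~Hz,
whence $\lambda_g>4.0\times10^{16}$~km. For the $(10^7+10^7)~M_\odot$
binary the pair $(2,4)$ gives $9.8\times10^{16}$~km in the same way.

In comparing with earlier work, one should multiply bounds obtained
with a single Michelson output by $2^{1/4}$; the best spin-orbit bound
quoted from BBW then becomes $2.6\times10^{16}$~km. Four points
emerge. (i) For the same binary and noise curve, and with no model of
the orbital phase, we improve on that bound by a factor of more than
ten, or nearly four with free offsets. The reference binary exceeds it
even when the phasing, the angles and the offsets are all free.
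(ii) The reference binary exceeds the best earlier inspiral forecast,
$7\times10^{16}$~km, by a factor of about five. It still exceeds it
with either unknown angles or free offsets, though not with both.
(iii) With known offsets, discarding all frequencies below $10^{-4}$~Hz
weakens the reference bound by only $17\%$. With that cutoff and the
present noise curve, the pair gives $\lambda_g>1.9\times10^{17}$~km, or
a graviton mass below $7\times10^{-27}$~eV. (iv) Our largest value,
$7.2\times10^{17}$~km, is above the merger-ringdown forecast
of~\cite{KA}, but it uses frequencies below their cutoff of
$10^{-4}$~Hz. With their cutoff our values are below theirs. The gain
over that forecast lies in dropping the assumptions of zero spin and
of GR orbital dynamics.

The inequalities of Sec.~\ref{closure} are exact consequences of the
signal form (\ref{signal}) and the adiabatic norm (\ref{norm}). The
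adiabatic parameter $\dot F/(2\pi F^2)=96\eta v^5/5$ is at most $0.03$
for the reference binary. We have not computed corrections of this
order, or PN corrections to the weights (\ref{weights}), which can be
appreciable near the ISCO. They enter weakly: if the true squared norm
is at least half of the one used here, the bounds on $\lambda_g$ fall
by at most $16\%$. The method gives nothing for a face-on binary, for
which $k_3=k_4=0$.

Some physical effects lie outside (\ref{signal}) and need not cancel in
a closure phase. These are orbital eccentricity, amplitude corrections
from spin components in the orbital plane~\cite{ABFO}, diffraction by
a lens~\cite{WY} and, when the sky position is unknown, the multipoles
with $\ell>|m|$. They must be included in the template. Where their
uncertainty can be expressed as offsets $\delta\epsilon_n$,
Eq.~(\ref{general}) bounds the cost of marginalizing over it.

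\end{document}
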